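# Rate laws and a universal ceiling for the dipolar dephasing of Rydberg polaritons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the rate at which pairs of Rydberg polaritons are converted into stationary excitations, treating propagation, the control field and the mixing of any number of atomic levels in a single step. For a small optical depth per blockade radius the rate has a closed form that holds uniformly in the total optical depth $OD$. For any blockade strength it ultimately grows only as $\ln OD$. For interactions of finite range we prove a ceiling that is independent of their strength and of the level structure, and that grows as $\sqrt{OD}$ with the best possible constant.

---

The dipole-dipole interaction does not conserve the internal angular momentum of the particles it couples [1]. Between Rydberg atoms it therefore mixes magnetic and fine-structure levels in addition to shifting them [2,3]. Here we determine how fast this mixing removes slow polaritons from a medium under electromagnetically induced transparency (EIT) [4].

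Rydberg-EIT has produced single-photon sources [5], photon blockade [6], bound photons [7], gates [8] and few-photon vortices [9]. Its two-photon theory is well developed for a single Rydberg level [6,10,11], and has been extended to Förster channels that do not couple to the light [12]. With $D$-states, Tresp *et al.* [13] found that polariton pairs leave stationary excitations behind, so that the transmission decays in time. They extracted a dephasing rate from the evolution of an undriven atom pair and inserted it into a numerical propagation. The agreement was qualitative, and they suggested that this two-step procedure misses the interplay of control field and fine structure. Later work has used an effective two-body dephasing [14] or phenomenological models of the accumulating excitations [15,16].

In this work, we remove the two-step approximation and treat the propagation analytically. We obtain the dephasing rate from first principles, the conversion rate in closed form, a logarithmic law for long media and a universal ceiling. The intermediate state is not adiabatically eliminated, so the results hold at any control Rabi frequency. Finally, we evaluate the dephasing rate for $^{87}$Rb in a narrow beam and compare the resulting scaling with the measured one.

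A resonant probe $\mathcal E$ with photon rate $R_{in}$ couples the ground state to a level $|p\rangle$ of decay rate $\gamma_e$. A resonant control field of Rabi frequency $\Omega$ couples $|p\rangle$ to the Rydberg level $|d\rangle$. We call all other excited levels *spectators*. As in Ref. [13], we keep two excitations and one probe mode, and neglect diffraction. We work at fixed transverse separation $r_\perp$, which can be averaged over at the end. We assume axial symmetry and a group velocity $v_g\ll c$, and omit the decoherence of $|d\rangle$ for now.

We set $\hbar=1$, measure energies in units of $\gamma_e/2$, and define $z$ as one quarter of the optical depth traversed. The medium is then $0<z<X=OD/4$, and the delay per unit length is $\tau=4\gamma_e/\Omega^2$. With $w=\Omega/\gamma_e$, an excited atom has the Hamiltonian

$$h=w\,(|p\rangle\langle d|+|d\rangle\langle p|)-i|p\rangle\langle p|+h_s .\tag{1}$$

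The finite matrix $h_s$ contains the Zeeman, fine and hyperfine structure of the spectators, their coupling by the control field, and their decay. We require only that all spectator widths be positive, however small.

The interaction $V$ is a matrix on pairs of Rydberg levels, with $V|dd\rangle$ not identically zero. It is arbitrary at short distance and falls off at least as the inverse sixth power. It may have an absorptive part, so the effective interaction of Ref. [13] is included as the case without spectators.

Without interaction, the atomic excitation operators obey $i\partial_tb=hb+|p\rangle\mathcal E$, and the probe obeys $\partial_z\mathcal E=-2ib_p$. For $z_1<z_2$ we introduce the two-excitation amplitudes $\Psi=\langle b(z_1)\otimes b(z_2)\rangle$, $u=\langle\mathcal E(z_1)b(z_2)\rangle$ and $v=\langle b(z_1)\mathcal E(z_2)\rangle$. With $H=h_1+h_2+V$, their steady state obeys the multilevel form of the equations of Refs. [6,10],

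$$H\Psi=-|p\rangle\otimes u-v\otimes|p\rangle,\qquad \partial_1u=-2i\langle p|_1\Psi,\qquad \partial_2v=-2i\langle p|_2\Psi .\tag{2}$$

We normalize the coherent input to $u(0,z_2)=|d\rangle$. At $z_1=z_2$, Bose symmetry gives $v=Uu$, where $U$ is the rotation by $\pi$ about the beam axis, with phases chosen so that $U=1$ on $p$ and $d$. We write $Y=(u,v)$. For $V=0$ the solution is $Y_0=(|d\rangle,|d\rangle)$, $\Psi=-|dd\rangle/w$. Equation (2) implies the flux balance

$$\partial_1|u|^2+\partial_2|v|^2=-4\Psi^\dagger\mathcal D\Psi,\qquad \mathcal D=\tfrac i2(H-H^\dagger)\ge0 .\tag{3}$$

Since $|w\Psi_{dd}|^2=1$ corresponds to the pair density $R_{in}^2/v_g^2$, the interaction removes pairs from the levels $p,d$ at the net rate

$$\mathcal N=R_{in}^2\,\tau F,\qquad F=\iint_{0<z_1<z_2<X}\nu\,dz_1dz_2,\qquad \nu=-4\,\mathrm{Im}\,[\Psi_{dd}^*(V\Psi)_{dd}] .\tag{4}$$

This is the event rate of Ref. [13], with each pair counted once. There it sets the rate constant $\mathcal C=\mathcal N(1-e^{-OD_{im}})/R_{in}^2$ of the transmission decay, where $OD_{im}$ is the optical depth added by one event.

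To state the results, let $x=z_1$ and $r=z_2-z_1$, and let $Q$ project on pair states containing at least one spectator. We define the optical potential [17] and two derived quantities,

$$W=\langle dd|V-VQ(QHQ)^{-1}QV|dd\rangle,\qquad \Gamma=-2\,\mathrm{Im}\,W,\qquad \phi_0=\frac{\kappa_0}{\kappa_0+iW}.\tag{5}$$

Here $\kappa_0=2w^2/(1+w^2)$ is the usual blockade energy [11]. The blockade radius $r_b$ is the distance at which the interaction reaches $\kappa_0$, and $OD_b=4r_b$. Two integrals summarize the atomic physics:

$$\lambda=\frac4{1+w^2}\int_0^\infty(1-\phi_0)\,dr,\qquad \eta=\frac2{w^2}\int_0^\infty\Gamma|\phi_0|^2\,dr .\tag{6}$$

At fixed atomic parameters, both are proportional to the density and hence to $OD_b$.

Our first result is that, in a homogeneous medium with $OD_b\ll1$,

$$\mathcal N=R_{in}^2\,\frac{4\gamma_e}{\Omega^2}\,\big[\eta+O(OD_b^2)\big]\int_0^{OD/4}\big|e^{\lambda^2x}\,\mathrm{erfc}(\lambda\sqrt x)\big|^2dx ,\tag{7}$$

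*uniformly for all* $OD\ge4$. Thus $\Gamma$ is the correct local dephasing rate. Through $QHQ$ it contains the light shifts, the power broadening and the fine structure to all orders. At large distance it is $O(r^{-12})$, whereas a rate read off from evolution under a van der Waals interaction alone scales as $r^{-6}$.

Equation (7) also shows that $\mathcal N$ is not monotonic in the atomic density. For $|\lambda|^2X\ll1$ we have $F\simeq\eta X\propto OD^2$. For $|\lambda|^2X\gg1$ we have $F\simeq\eta\ln(|\lambda|^2X)/(\pi|\lambda|^2)$, which *decreases* with density. Strong loss keeps the polaritons apart, an effect known from cold molecules and lossy polariton gases [18,19].

Our second result is that the logarithm persists at *every* fixed $OD_b$. As a homogeneous medium is made longer,

$$\mathcal N=R_{in}^2\,\frac{4\gamma_e}{\Omega^2}\Big[\frac\beta\pi\ln OD+O(1)\Big],\qquad \beta=\int_0^\infty\nu[\Phi]\,dr .\tag{8}$$

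Here $\Phi(r)$ is the $x$-independent solution of Eq. (2) with $v=Uu$ at $r=0$ and, as $r\to\infty$, $u_d-v_d\to1$, $u_p+v_p\to0$ and no spectator component in $u$. Finding it requires only an ordinary differential equation.

Our third result holds for every $OD$, $OD_b$ and longitudinal density profile. If $V$ vanishes for $r>r_0$, then with $OD_0=4r_0$

$$\mathcal N\le R_{in}^2\,\frac{\gamma_e}{\Omega^2}\Big(OD_0+c_*\sqrt{OD}\Big),\qquad c_*=\sqrt{\tfrac2\pi}\,B\big(\tfrac34,\tfrac34\big)\approx1.352,\tag{9}$$

where $B$ is Euler's beta function. No smaller constant is valid for all such interactions. The bound survives the average over $r_\perp$, and it also bounds $\mathcal CR_{in}^2$.

All three results follow from one exact representation of the solution. We first note that $\Psi^\dagger\mathcal D\Psi$ controls every component of $\Psi$ except $\Psi_{dd}$, while the source in the first of Eqs. (2) has no $dd$ component. Multiplying that equation by $\Psi^\dagger$ and taking the imaginary part therefore bounds these components by a constant times $|Y|$. Its $pd$ row then bounds $\Psi_{dd}$. Hence $H$ is invertible, and Eq. (2) is a linear transport system for $Y$.

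Since $|p\rangle$ has unit damping, the same estimate shows that the coefficient matrix of this system has norm at most 2. Let $M$ be the difference between this matrix and its value at $V=0$, and let $m(r)=\sup_x\|M\|$. Then $m\le4$, and the resolvent identity gives $m=O(r^{-6})$.

Now set $j=-i(V\Psi)_{dd}/w$ and $\phi=-w\Psi_{dd}$. The four rows of Eq. (2) without spectators are

$$\begin{aligned}2i\Psi_{pp}&=w(\Psi_{pd}+\Psi_{dp})+u_p+v_p,& \Psi_{pd}+\Psi_{dp}&=-ij,\\ i\Psi_{pd}&=w\Psi_{pp}-\phi+u_d,& i\Psi_{dp}&=w\Psi_{pp}-\phi+v_d.\end{aligned}$$

They give, without approximation,

$$\begin{aligned}&\partial_1u_d=v_d-u_d-j,\qquad \partial_2v_d=u_d-v_d-j,\\&\partial_1u_p=\partial_2v_p=-(u_p+v_p)+iwj,\\&2\phi=u_d+v_d-iw(u_p+v_p)-(1+w^2)j,\qquad \nu=4\,\mathrm{Re}(j^*\phi).\end{aligned}\tag{10}$$

Thus $-j$ is a component of $MY$, and $\nu$ is a quadratic form in $Y$ of norm $O(m)$.

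For $Y=Y_0$ the $Q$ rows of Eq. (2) have no source, and eliminating them gives $j=iW\phi/w^2$. Equation (10) then yields $\phi=\phi_0$, $j_0=2(1-\phi_0)/(1+w^2)$ and $\nu_0=2\Gamma|\phi_0|^2/w^2$. Therefore $\lambda=2\int j_0\,dr$ and $\eta=\int\nu_0\,dr$, and

$$\mathrm{Re}\,\lambda=\frac\eta2+(1+w^2)\int|j_0|^2dr>0 .$$

Light travels only forward, so we may continue the medium beyond $X$ without changing the solution inside. We use $\partial_1=\partial_x-\partial_r$ and $\partial_2=\partial_r$, and Laplace transform in $x$, denoting transforms by a hat. By Eq. (3), the integral of $|Y|^2$ over a region grows at most as a power of its size. The transform therefore exists for $\mathrm{Re}\,s>0$, and modes growing exponentially in $r$ are excluded. Define

$$Z=\sqrt{1+4/s},\qquad q=\frac2{1+Z},\qquad \rho=1-q,\qquad q'=s+q=\frac q\rho .$$

From $\mathrm{Re}\,Z>1$ we obtain $\mathrm{Re}\,q>0$, $|q|<1$, $|\rho|<1$ and $|1+\rho|>1$.

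For $j=0$, the pairs $(u_d,v_d)$ and $(u_p,-v_p)$ obey the same equations, with modes $(\rho,1)e^{-qr}$ and $(1,\rho)e^{q'r}$. Matching these modes across a point source and at $r=0$ gives

$$\begin{aligned}(\hat u_d,\hat v_d)&=\frac{(1,1)}s-\frac1q\int_0^\infty(a_++a_-+a_0)\,\hat j(r')\,dr',\\(\hat u_p,-\hat v_p)&=-\frac{iw}{1+\rho}\int_0^\infty(a_+-a_-+a_0)\,\hat j(r')\,dr',\end{aligned}\tag{11}$$

where

$$a_+=(\rho,1)e^{-q(r-r')}\Theta(r-r'),\quad a_-=(1,\rho)e^{-q'(r'-r)}\Theta(r'-r),\quad a_0=(\rho,1)e^{-qr-q'r'} .$$

For $V=0$ the spectator components obey $\partial_1u_s=-Ku_s$ and $\partial_2v_s=-Kv_s$, with a constant matrix $K$ for which Eq. (3) gives $K+K^\dagger>0$. Their Green's function is built from the contractions $e^{-(s+K)r}$, $U$ and $e^{-Kr}$.

The only unbounded factor in these kernels is $1/q$. We isolate it with two estimates. The first is $|Z-2/\sqrt s|=|Z+2/\sqrt s|^{-1}\le1$, which gives $|1/q-1/\sqrt s|\le1$. The second is $a_++a_-+a_0=(2,2)+O(|q|(1+r+r'))$. It is trivial for $|q|>1/2$ and otherwise follows from $|q'|\le2|q|$. Consequently

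$$Y(r)=g\,Y_0+\int_0^\infty G(r,r')\,(MY)(r')\,dr',\qquad g=1-\mathcal IJ,\qquad J=2\int_0^\infty j\,dr .\tag{12}$$

Here $(\mathcal IJ)(x)=\int_0^xJ(x')\,dx'/\sqrt{\pi(x-x')}$ is the operator with symbol $1/\sqrt s$. The kernel $G$ is a causal convolution in $x$, and its symbol obeys $|\hat G|\lesssim1+r+r'$ throughout $\mathrm{Re}\,s>0$. By causality and Plancherel's theorem, $G$ obeys the same bound in the norm $\|\cdot\|$ of $L^2(0,X)$. Here and below, $\lesssim$ hides constants independent of $X$ and $s$.

To derive Eq. (7), let $\epsilon=\int m(r)(1+r)^2dr$, which is of order $OD_b$. We allow $\lambda$ and $\eta$ to depend on $x$, provided that $\mathrm{Re}\,\lambda\gtrsim\epsilon$. This condition is automatic in a homogeneous medium with fixed atomic parameters. For small $\epsilon$, the integral term in Eq. (12) is a contraction in the norm $\sup_r\|Y(r)\|/(1+r)$. Hence

$$\|Y(r)-gY_0\|\lesssim\epsilon(1+r)\|g\|,\qquad J=\lambda g+\delta J,\qquad \|\delta J\|\lesssim\epsilon^2\|g\| .$$

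Let $f$ solve $f=1-\mathcal I(\lambda f)$. Then $g-f=-\mathcal I\xi$ with $\xi=\lambda(g-f)+\delta J$. Because $\mathrm{Re}\,s^{-1/2}>0$, we have $\mathrm{Re}\langle\xi,\mathcal I\xi\rangle\ge0$. This implies $(\min\mathrm{Re}\,\lambda)\|g-f\|\le\|\delta J\|$, so that $\|g-f\|\lesssim\epsilon\|f\|$ however long the medium is. Inserting $Y=fY_0$ and its error into the quadratic form $\nu$, we find

$$\int_0^\infty\!dr\int_0^X\!dx\,\big|\nu-\nu_0|f|^2\big|\lesssim\epsilon^2\|f\|^2 .\tag{13}$$

For constant $\lambda$ we have $\hat f=1/(s+\lambda\sqrt s)$, so $f=e^{\lambda^2x}\mathrm{erfc}(\lambda\sqrt x)$. This is the familiar solution for diffusion toward a partly absorbing wall, in line with the diffusion picture of single-channel blockade [6]. The function $e^{\zeta^2}\mathrm{erfc}\,\zeta$ has no zeros for $\mathrm{Re}\,\zeta\ge0$ and behaves as $1/(\sqrt\pi\zeta)$ at large $\zeta$. Thus $|f|$ is comparable to $(1+|\lambda|\sqrt x)^{-1}$. The exit layer $X-r<x<X$, which Eq. (4) excludes, then contributes at most a constant times $\|f\|^2X^{-1}\int r\nu_0\,dr$. For $X\ge1$ this is $O(\epsilon^2)\|f\|^2$, which proves Eq. (7).

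For Eq. (8) there is no small parameter, but $M$ is independent of $x$. Equation (12) becomes

$$\hat Y-\hat gY_0-\hat G(s)M\hat Y=0,\qquad \sqrt s\,\hat g+\hat J=1/\sqrt s .\tag{14}$$

We consider continuous functions with the norm $\sup_r|\hat Y|/(1+r)^2$. Expanding the kernels to one more order gives $|\hat G(s)-\hat G(0)|\lesssim|s|^{1/2}(1+r+r')^2$ for small $s$. Since $\int m(1+r)^4dr<\infty$, the operator in Eq. (14) differs from its value at $s=0$ by $O(|s|^{1/2})$. The operator $\hat G(0)M$ is compact, because it maps bounded sets to locally equicontinuous functions of at most linear growth. By the Fredholm alternative, the system is invertible at $s=0$ unless it has a nonzero solution with $J=0$.

Any such solution has $u_d-v_d=-2\int_r^\infty j\,dr'=O(r^{-4})$ by Eq. (10), $u_p=-v_p$ by Eq. (11), and $u_s\to0$. No flux enters from infinity, so Eq. (3) forces $\Psi\propto|dd\rangle$ everywhere. Equation (2) then shows that $Y$ is constant, with

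$$u_d=v_d=-w\Psi_{dd},\qquad u_s=v_s=0,\qquad \Psi_{dd}V|dd\rangle=0 .$$

Hence $\Psi_{dd}=0$. The condition at $r=0$ gives $u_p=v_p=0$, so the solution vanishes. It follows that $\hat Y=\Phi/\sqrt s+O((1+r)^2)$ for $|s|$ below some $s_0>0$, where $\Phi$ is the solution with $J=1$.

For $|s|\ge s_0$, consider $\delta Y=\hat Y-Y_0/s$. It solves the transformed Eq. (2) with zero input and the source $MY_0/s$. Let $\delta\Psi$ be the associated atomic amplitude, let $P=\int\delta\Psi^\dagger\mathcal D\,\delta\Psi\,dr$, and let $\|\cdot\|_r$ be the $L^2$ norm in $r$. The flux balance gives $P\lesssim\|\delta Y\|_r/|s|$.

Conversely, $\sqrt P$ bounds $\hat j-j_0/s=i(\delta\Psi_{pd}+\delta\Psi_{dp})$ up to a constant. It also bounds the spectator components of $\delta Y$, through the rows of Eq. (2) with one $p$ and one spectator, which do not involve $V$. The remaining components follow from Eq. (11), whose kernels decay exponentially, uniformly for $|s|\ge s_0$. Hence $\|\delta Y\|_r\lesssim\sqrt P+1/|s|$. The two inequalities together give $\|\delta Y\|_r\lesssim1/|s|$.

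We now write $Y=f_1(x)\Phi(r)+Y_1$, where $f_1=e^x\mathrm{erfc}\sqrt x$ has the transform $1/(s+\sqrt s)$. The estimates for small and large $s$ show that

$$\int m|\hat Y_1|^2dr\lesssim(1+|s|)^{-2}\qquad(\mathrm{Re}\,s>0).$$

By Plancherel's theorem, the part of $F$ quadratic in $Y_1$ is bounded in $X$. The function $f_1$ is decreasing and lies below $(\pi x)^{-1/2}$, so every truncation of it has a Fourier transform $\lesssim|\omega|^{-1/2}$. The cross term is therefore at most a constant times $\int|\omega|^{-1/2}(1+|\omega|)^{-1}d\omega<\infty$. What remains is

$$\int_0^X dr\,\nu[\Phi]\int_0^{X-r}f_1^2\,dx=\frac\beta\pi\ln X+O(1),$$

because $f_1^2=1/(\pi x)+O(x^{-2})$ and $\nu[\Phi]=O(r^{-4})$. This proves Eq. (8).

The ceiling follows from passivity alone, in the spirit of bounds on optical absorption [20]. We continue the medium with $V=0$ for $z_2>X$. Restricted to the $p,d$ components, the flux balance reads $\partial_1|u|^2+\partial_2|v|^2\le-\nu$. Integrating it over $0<x<X$, $0<r<r_0$ gives

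$$F\le r_0+\int_0^X\big(|u_d|^2-|v_d|^2+|u_p|^2-|v_p|^2\big)_{r=r_0}dx .\tag{15}$$

At $r=r_0$ the kernel $a_-$ does not contribute to Eq. (11). Thus $\hat u_p=-\rho\hat v_p$, which implies $\|u_p\|\le\|v_p\|$, and the $p$ terms may be dropped. Likewise $\hat u_d+\hat v_d=2/s-Z\hat\chi$, where $\chi=u_d-v_d$. By causality we may set $\chi=0$ beyond $X$. On the imaginary axis,

$$\mathrm{Re}\,Z(i\omega)=\Big[\tfrac12\Big(1+\sqrt{1+16/\omega^2}\Big)\Big]^{1/2}\ge\sqrt{2/|\omega|}=\mathrm{Re}\frac2{\sqrt{i\omega}} .$$

Since $|u_d|^2-|v_d|^2=\mathrm{Re}[\chi^*(u_d+v_d)]$, Plancherel's theorem turns Eq. (15) into

$$F\le r_0+2\,\mathrm{Re}\!\int_0^X\!\chi\,dx-E[\chi],\qquad E[\chi]=\int_0^X\!\!\int_0^X\frac{\chi^*(x)\chi(x')}{\sqrt{\pi|x-x'|}}\,dx\,dx'\ge0 .\tag{16}$$

We now use the classical identity [21]

$$\int_0^X\frac{dx'}{[x'(X-x')]^{1/4}\,|x-x'|^{1/2}}=\pi\sqrt2\qquad(0\le x\le X).$$

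For $\chi_*=[x(X-x)]^{-1/4}/\sqrt{2\pi}$, it implies

$$2\,\mathrm{Re}\!\int\chi\,dx-E[\chi]=E[\chi_*]-E[\chi-\chi_*]\le E[\chi_*]=\int\chi_*\,dx=\tfrac12c_*\sqrt X .$$

This proves Eq. (9).

To see that $c_*$ is optimal, take $\chi=t\min(\chi_*,A/\sqrt X)$ with $0<t<1$ and $A>0$. Then $f=1-\mathcal I\chi$ lies between $1-t$ and 1, and $\lambda(x)=\chi/f$ lies between positive multiples of $X^{-1/2}$. We realize this $\lambda$ with the absorptive interaction $V=-\tfrac i2\Gamma(x)|dd\rangle\langle dd|$ on $r<r_0=A'/\sqrt X$. Equation (6) gives $\eta=2\lambda\phi_0$, with $\phi_0=1-O(1/A')$. Since $\epsilon\to0$ as $X\to\infty$, Eq. (13) applies, and

$$F=\big[1+O(1/A')+o(1)\big]\Big(2\int\chi\,dx-E[\chi]\Big).$$

Letting $A'\to\infty$, and then $A\to\infty$ and $t\to1$, saturates Eq. (9).

We finally evaluate $\Gamma$ for $^{87}$Rb with $\sigma^+$ light, $|p\rangle=|5P_{3/2},F=3,m_F=3\rangle$ and $|d\rangle=|nD_{5/2},m_J=\frac52,m_I=\frac32\rangle$. For this example we keep only the $F=3$ intermediate levels and a degenerate $nD_{5/2}$ manifold of negligible width, with an invertible van der Waals matrix. We take a narrow beam, so that the relevant angles $\theta\simeq r_\perp/r$ between the pair axis and the beam are small. Distances $r\lesssim r_\perp$ are deeply blockaded and do not contribute at leading order.

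At $\theta=0$, the exchange-symmetric electronic states with total projections 5 and 4 are eigenstates of $V$, with energies $V_5$ and $V_4$ proportional to $r^{-6}$. Tilting the axis couples them with a matrix element of magnitude $\sqrt{5/2}\,\theta\,|V_5-V_4|$. This transfers one atom to $|a\rangle=|m_J=\frac32,m_I=\frac32\rangle$.

The control field couples $|F=3,m_F=2\rangle$, with strength $w'=w\sqrt{4/5}$, to the bright state $\sqrt{3/8}\,|a\rangle+\sqrt{5/8}\,|a'\rangle$, where $|a'\rangle=|\frac52,\frac12\rangle$. The orthogonal combination is dark and carries $5/8$ of the weight of $|a\rangle$. Solving exactly for the amplitudes that contain a $5P$ atom gives the pairs $(d,\text{dark})$ and $(d,\text{bright})$ the energies $-i\kappa_1$ and $-i\kappa_2$, with

$$\kappa_1=w^2,\qquad \kappa_2=w^2+w'^2-\frac{4w^2w'^2}{2+w^2+w'^2}=\frac{w^2(90+w^2)}{50+45w^2}.$$

The symmetrized pairs $(d,a)$ and $(d,a')$ have interaction energies $V_4$ and $V_5$. Their damping matrix has determinant $\kappa_1\kappa_2$ and diagonal entries $\kappa=(5\kappa_1+3\kappa_2)/8$ and $\kappa'=(3\kappa_1+5\kappa_2)/8$. Inverting this $2\times2$ problem in Eq. (5) gives, to order $\theta^2$,

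$$\Gamma=\frac{5\theta^2(V_5-V_4)^2\,(\kappa V_5^2+\kappa'\kappa_1\kappa_2)}{(V_4V_5-\kappa_1\kappa_2)^2+(\kappa'V_4+\kappa V_5)^2}.\tag{17}$$

To leading order, $\phi_0=\kappa_0/(\kappa_0+iV_5)$. With $|V_5(r_b)|=\kappa_0$, this gives $\lambda=\frac\pi3OD_b\,e^{\pm i\pi/12}/(1+w^2)$, where the sign is that of $V_5$. Two van der Waals coefficients are thus the only interaction data needed in Eq. (7).

For $|\lambda|^2X\ll1$ and $\Omega\ll\gamma_e$, all the damping rates scale as $\Omega^2$. Then $r_b\propto\Omega^{-1/3}$ and $\eta\propto r_\perp^2/r_b$, so that $\mathcal N\propto\Omega^{-5/3}$. This exponent matches the measured value $1.67(4)$ [13], but we do not claim it as the explanation. The data extend to $\Omega\approx4\gamma_e$, and the observed rate grows with $n$, whereas in this limit it falls. A quantitative comparison requires a numerical evaluation with the $nD_{3/2}$ levels included, which we have not carried out.

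Such a comparison also requires the decoherence of $|d\rangle$. If this is approximated by a uniform probe attenuation of optical depth $OD_{dec}$, it multiplies $\nu$ by $e^{-OD_{dec}(z_1+z_2)/X}$. Our results concern the initial two-body rate, and the later dynamics with many impurities remains open.

In summary, we have derived the dipolar dephasing of Rydberg polaritons from the full multilevel propagation equations. The control field determines the local rate together with the interaction, and propagation then limits how many pairs can reach the conversion region. The maximum as a function of density and the logarithmic dependence on length can be tested directly. The ceiling needs only $\Omega$, $\gamma_e$, $OD$ and the interaction range. A measured rate well above it would point to a source of impurities other than polariton collisions, such as reabsorbed probe light [15].

---

[1] T. Lahaye, C. Menotti, L. Santos, M. Lewenstein, and T. Pfau, Rep. Prog. Phys. **72**, 126401 (2009).

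[2] M. Saffman, T. G. Walker, and K. Mølmer, Rev. Mod. Phys. **82**, 2313 (2010).

[3] T. G. Walker and M. Saffman, Phys. Rev. A **77**, 032723 (2008).

[4] M. Fleischhauer and M. D. Lukin, Phys. Rev. Lett. **84**, 5094 (2000).

[5] Y. O. Dudin and A. Kuzmich, Science **336**, 887 (2012).

[6] T. Peyronel *et al.*, Nature **488**, 57 (2012).

[7] O. Firstenberg *et al.*, Nature **502**, 71 (2013).

[8] D. Tiarks *et al.*, Nat. Phys. **15**, 124 (2019).

[9] L. Drori *et al.*, Science **381**, 193 (2023).

[10] A. V. Gorshkov, J. Otterbach, M. Fleischhauer, T. Pohl, and M. D. Lukin, Phys. Rev. Lett. **107**, 133602 (2011).

[11] P. Bienias *et al.*, Phys. Rev. A **90**, 053804 (2014); arXiv:1402.7333.

[12] P. Bienias *et al.*, Phys. Rev. Lett. **125**, 093601 (2020); arXiv:2003.07864. See also H. Gorniaczyk *et al.*, Nat. Commun. **7**, 12480 (2016).

[13] C. Tresp, P. Bienias, S. Weber, H. Gorniaczyk, I. Mirgorodskiy, H. P. Büchler, and S. Hofferberth, Phys. Rev. Lett. **115**, 083602 (2015); arXiv:1505.03723.

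[14] D. Yan, B. Wang, Z. Bai, and W. Li, Opt. Express **28**, 9677 (2020).

[15] P. Bienias *et al.*, Phys. Rev. Research **2**, 033049 (2020); arXiv:1807.07586.

[16] K.-T. Chen *et al.*, arXiv:2110.06600.

[17] H. Feshbach, Ann. Phys. (N.Y.) **5**, 357 (1958).

[18] N. Syassen *et al.*, Science **320**, 1329 (2008).

[19] M. Kiffner and M. J. Hartmann, Phys. Rev. A **81**, 021806(R) (2010).

[20] O. D. Miller *et al.*, Opt. Express **24**, 3329 (2016).

[21] T. Carleman, Math. Z. **15**, 111 (1922); G. Pólya and G. Szegő, J. Reine Angew. Math. **165**, 4 (1931).
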